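\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\ov}{\overline}
\newcommand{\defi}[1]{\textsf{#1}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\pr}{pr}

\title{Obstructions of order $5$, $7$, $11$, $13$ and $3^m$ to the Hasse principle on general K3 surfaces}
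\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for $n=5,7,11,13$, and for every $n=3^m$, there is a K3 surface of geometric Picard rank one over a number field whose Brauer group modulo constants is cyclic of order $n$, and on which only the generators of this group obstruct the Hasse principle. The surface has degree $2$ unless $n$ is $11$ or $13$. Our examples acquire at worst rational double points at every finite place, and have good reduction at the places dividing $n$. Under these conditions on the reduction, we prove that a class of prime order greater than $13$ never obstructs the Hasse principle.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to turn K3 surfaces over $\F_2$ whose rational points are all singular into counterexamples to the Hasse principle. A suitable smoothing of such a surface carries a Brauer class that vanishes at no $2$-adic point. We spread this class out to a number field, while keeping it trivial at the points over every other completion. No geometric realization of the class by an auxiliary variety is needed, and this gives access to large orders.

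\subsection*{Which odd orders occur?}
Let $Y$ be a K3 surface over a number field $k$, and let $\ov Y=Y\times_k\ov k$. Write $\Br_0(Y)$ for the image of $\Br(k)$ in $\Br(Y)$, and $\Br_1(Y)$ for the kernel of $\Br(Y)\to\Br(\ov Y)$. Classes outside $\Br_1(Y)$ are \defi{transcendental}. If $\Pic\ov Y\cong\Z$, then every nonconstant class is transcendental. A class $\alpha$ \defi{obstructs the Hasse principle} if $Y(\A_k)\neq\emptyset$ but the set $Y(\A_k)^\alpha$ of adelic points orthogonal to $\alpha$ is empty.

Hassett and V\'arilly-Alvarado \cite{HVA} found an obstruction of order $2$ on a K3 surface of geometric Picard rank one. Ieronymou and Skorobogatov \cite{IS} asked whether odd order is possible on a K3 surface, and Corn and Nakahara \cite{CN} gave an algebraic example of order $3$. Berg and V\'arilly-Alvarado \cite{BVA} then obtained order $3$ on a degree $2$ surface over $\Q$ of geometric Picard rank one; see \cite{GLN} for further examples on diagonal surfaces. To our knowledge, all published odd order examples have order $3$, although Lyczak \cite{Lyc} reached order $5$ for integral points on log K3 surfaces. The general question of which orders are needed is studied in \cite{CV}.

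An \defi{RDP model} of a K3 surface over a $p$-adic field is a flat projective model whose special fiber has at worst rational double points and is resolved by a K3 surface. For a prime $\ell$, we say that $Y$ has \defi{$\ell$-mild reduction} if it has an RDP model at every finite place, and a smooth one at the places above $\ell$.

\begin{theorem}\label{thm:main}
Let $n\in\{5,7,11,13\}$, or let $n=3^m$ with $m\geq1$. There are a number field $k$, a K3 surface $Y$ over $k$, and a class $\alpha\in\Br(Y)[n]$ with
\[
Y(\A_k)\neq\emptyset\qquad\text{and}\qquad Y(\A_k)^\alpha=\emptyset .
\]
They can be chosen with the following additional properties.
\begin{enumerate}
\item $\Pic\ov Y\cong\Z$. The degree of $Y$ is $20$ if $n=11$, is $12$ if $n=13$, and is $2$ otherwise.
\item $\Br(Y)/\Br_0(Y)$ is cyclic of order $n$, generated by $\alpha$. No proper subgroup obstructs the Hasse principle.
\item $Y$ has $\ell$-mild reduction, where $\ell$ is the prime dividing $n$.
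\end{enumerate}
\end{theorem}

In particular, classes of arbitrarily large odd order are needed, already in degree $2$. The list of primes cannot be extended while keeping (3).

\begin{theorem}\label{thm:sharp}
Let $\ell\geq17$ be prime, and let $Y$ be a K3 surface over a number field with $\ell$-mild reduction, of any degree and Picard rank. Then no element of $\Br(Y)[\ell]$ obstructs the Hasse principle.
\end{theorem}

\begin{cor}
An odd prime $\ell$ is the order of a class obstructing the Hasse principle on some K3 surface with $\ell$-mild reduction if and only if $\ell\leq13$.
\end{cor}

Two limitations should be noted. In contrast with \cite{BVA}, we do not control the field $k$ and give no equations for $Y$. Also, we do not know whether Theorem~\ref{thm:sharp} holds with no hypothesis on the reduction.

\subsection*{Highlights}
\begin{enumerate}
\item The local mechanism is elementary. Let $K/\Q_2$ be unramified of degree $\ell$, and let $\theta\in\cO_K$ generate the residue field. On the surface
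\[
xy=N_{K/\Q_2}(z-2\theta),
\]
a point with $x,y,z\in2\Z_2$ has $1\leq v(x)\leq\ell-1$, so the cyclic algebra $(K/\Q_2,x)$ is nontrivial there. We need K3 surfaces all of whose $2$-adic points lie in such regions. Their special fibers are written down in \S\ref{sec:surfaces} and smoothed in \S\ref{sec:smoothing}.

\item The local algebras must extend to the whole surface (\S\ref{sec:brauer}). For $\ell\leq7$ this follows from the presence of a torsion section. For $\ell=11,13$ it follows from a congruence for the characteristic polynomial of Frobenius.

\item The number field must have \emph{exactly one} place of this kind, since the invariants at two such places can cancel. Moret-Bailly's theorem on integral points \cite{MB} treats all conjugates alike, so in \S\ref{sec:global} we combine it with a contraction argument, of the kind used in his work, that singles out one conjugate. We then control the Picard and Brauer groups by Hilbert irreducibility, following Terasoma \cite{Ter} and Serre \cite[\S10.6]{Ser}.

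\item Theorem~\ref{thm:sharp} is proved in \S\ref{sec:sharp}. We study evaluation maps through the special fiber, as in \cite{CTS,HVA,Bri}, and reduce to a short list of Weil polynomials. The last of these is excluded by the Artin--Tate formula. Similar exclusions appear in \cite{EJ} and in recent work on pointless K3 surfaces \cite{AEKS}; see also \cite{BT}.
\end{enumerate}

\subsection*{Notation}
Until \S\ref{sec:sharp}, $n$ and $\ell$ are as in Theorem~\ref{thm:main}, and $K$ and $\theta$ are as above. We write $\varphi$ for geometric Frobenius. We write $\chi$ for a generator of $H^1(\F_2,\Z/\ell)$ and for its pullbacks.

\section{Five K3 surfaces over $\F_2$}\label{sec:surfaces}

Put $\tau=t^2+t$. Let $X\to\PP^1_{\F_2}$ be the minimal elliptic surface given by the following table, with zero section $O$ and fiber class $F$.
\[
\begin{array}{c|l|l|l}
\ell&\text{equation}&\text{discriminant}&t=0,1,\infty\\ \hline
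3&y^2+(\tau+1)xy+\tau^2y=x^3&\tau^6(\tau^3+\tau+1)&I_6,I_6,I_6\\
5&y^2+(\tau+1)xy+\tau y=x^3+\tau x^2&\tau^5(\tau^2+\tau+1)&I_5,I_5,I_{10}\\
7&y^2+(\tau+1)xy+t\tau y=x^3+t\tau x^2&\tau^7(t^3+t+1)&I_7,I_7,I_7\\
11&y^2+\tau xy+t^2y=x^3+t^3x+t^3&t^8(t^5+t^4+t^3+t^2+1)&I_0^*,I_0,I_{11}\\
13&y^2+\tau xy+t^2y=x^3+t^2x^2+t\tau x+t^3&t^9(t^2+t+1)&I_0^*,I_0,I_{13}
\end{array}
\]
Tate's algorithm gives the fiber types and shows that $X$ is a K3 surface. The other singular fibers have type $I_1$. Each multiplicative fiber in the table has Weierstrass cubic $y^2+xy=x^3$, so it is split.

For $\ell=11,13$, the fiber at $t=1$ is $y^2+y=x^3+x+1$, respectively $y^2+y=x^3+x^2+1$. Its only $\F_2$-point is the origin. The fiber at $t=0$ is $2\Theta+\Theta_0+\Theta_1+\Theta_2+\Theta_3$, where $\Theta_0$ meets $O$. The components $\Theta_1,\Theta_2,\Theta_3$ correspond to the roots of $T^3+1$, respectively $T^3+T+1$. For $\ell=11$, let $\Theta_1$ be the one defined over $\F_2$.

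\subsection{Contracting the rational points}
Define
\[
h=\begin{cases}
O+2F,&\ell\leq7,\\
4O+8\Theta_0+12\Theta+6\Theta_1+5(\Theta_2+\Theta_3),&\ell=11,\\
3O+6\Theta_0+9\Theta+4(\Theta_1+\Theta_2+\Theta_3),&\ell=13.
\end{cases}
\]
This divisor is nef, and $h^2=2,20,12$, respectively. The curves orthogonal to it are the non-identity components of the multiplicative fibers, together with the chain
\[
O\quad(\ell\leq7),\qquad O,\Theta_0,\Theta,\Theta_1\quad(\ell=11),\qquad O,\Theta_0,\Theta\quad(\ell=13).
\]
Let $\pi\colon X\to Z$ contract these curves. Then $h$ descends to an ample line bundle on $Z$.

Let $s_0\in Z$ be the image of the displayed chain, and let $s_1,\dots,s_r$ be the other singular points. All exceptional curves are defined over $\F_2$. Hence we may fix a presentation of the henselization of $Z$ at $s_j$ as $xy=z^{e_j}$. Note that
\[
2\leq e_0<\ell,\qquad \ell\mid e_j\quad(j\geq1).
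\]

\begin{lemma}\label{lem:points}
$Z(\F_2)=\{s_0,\dots,s_r\}$.
\end{lemma}

\begin{proof}
The three rational points on the identity component of a listed multiplicative fiber are the origin and two nodes of the fiber. All three lie on contracted curves. For $\ell=11,13$, the rational point over $t=1$ lies on $O$. The uncontracted components over $t=0$ are disjoint and conjugate, so they have no rational points.
\end{proof}

Let $N\subset\Pic\ov X$ be the lattice generated by $O$ and the fiber components. Recall that $\Pic(\ov X)/N$ is the geometric Mordell--Weil group \cite[Chapter~11]{Huy}.

\begin{lemma}\label{lem:indep}
The classes of the exceptional curves of $\pi$ are linearly independent in $H^1(X,\Omega^1_X)$. So are the classes of $h$ and of the exceptional curves over $s_1,\dots,s_r$.
\end{lemma}

\begin{proof}
Both sets are independent in $N/2N$. The $j$-invariant has a simple pole, so it is not a square in $\ov\F_2(t)$. Hence there is no section of order $2$, and $N/2N$ injects into $\Pic(\ov X)/2$. It remains to show that $c_1\colon\Pic(X)/2\to H^1(X,\Omega^1_X)$ is injective.

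Since $H^0(X,\Omega^1_X)=0$, the sequence
\[
0\to\cO_X^\times/\cO_X^{\times2}\to\Omega^1_{X,\mathrm{closed}}\to\Omega^1_X\to0
\]
embeds $\Pic(X)/2$ in $H^1(X,\Omega^1_{X,\mathrm{closed}})$. The kernel of the map from this group to $H^1(X,\Omega^1_X)$ is the kernel of the Cartier operator on $H^0(X,\Omega^2_X)$. Now $\#X(\F_2)=36,20,42,30,32$ or twice this number; explicitly, a split $I_e$ fiber has $2e$ points, and the five totals are $36,40,42,30,32$. These are even. By the coherent trace formula, Frobenius is nonzero on $H^2(X,\cO_X)$. By duality, the Cartier operator is injective.
\end{proof}

\begin{lemma}\label{lem:rank}
If $\ell=3$, then $\Pic Z$ has rank at least $2$.
\end{lemma}

\begin{proof}
The section $(\tau,t\tau)$ meets a generator of the component group $\Z/6$ at $t=0$. As there is no $2$-torsion, this section has infinite order. It is therefore independent of $N$, which is spanned over $\Q$ by $h$ and the exceptional curves.
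\end{proof}

\subsection{Key vanishing}
For $j\geq1$, let $Z_j^*$ be the punctured henselization of $Z$ at $s_j$. Its units are $\ell$-divisible, and its Picard group is $\Z/e_j$. Hence $H^1(Z_j^*,\mu_\ell)\cong\Z/\ell$, generated by the torsor $\eta_j$ obtained by extracting an $\ell$-th root of $x$. Write
\[
\partial\colon H^i(Z_j^*,\mu_\ell)\to H^{i+1}_{s_j}(Z,\mu_\ell)\to H^{i+1}(Z,\mu_\ell)
\]
for the boundary map.

\begin{prop}\label{prop:vanish}
There are $c_1,\dots,c_r\in\F_\ell^\times$ with $\chi\cup\sum_jc_j\partial\eta_j=0$ in $H^3(Z,\mu_\ell)$.
\end{prop}

\begin{proof}
Suppose that $\ell\leq7$. The equation is in the standard normal form for which $P=(0,0)$ has order $\ell$. This section misses $O$, and meets a non-identity component at $0$, $1$ and $\infty$. The class $P-O-2F$ is orthogonal to $O$ and $F$, and $\ell$ times it lies in $N$. That multiple is thus a combination of non-identity components. So $P-O-2F$ defines an $\ell$-torsion line bundle on $Z\smallsetminus\{s_1,s_2,s_3\}$ that is nontrivial on each $Z_j^*$. The associated $\mu_\ell$-torsor restricts to $c_j\eta_j$ with $c_j\neq0$, and therefore $\sum c_j\partial\eta_j=0$.

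Suppose now that $\ell=11$ or $13$, so that $r=1$. Put $H=H^2(\ov X,\Z_\ell(1))$, and let $M=N^\perp\subset H$. Counting points fiber by fiber, with $t=0,1,\infty$ listed first, gives
\[
\begin{array}{c|c|l|c|c}
\ell&q&\#X(\F_q)&\text{trace on }N&\text{trace on }M\\ \hline
11&2&7+1+22=30&14&-3/2\\
11&4&21+5+44+2\cdot2=74&16&-7/4\\
11&8&25+13+88+3\cdot4+3\cdot12=174&14&-3/8\\
13&2&5+1+26=32&15&-3/2\\
13&4&9+5+52+2\cdot4=74&15&-3/4
\end{array}
\]
The rank of $M$ is $6$, respectively $4$. Newton's identities give the characteristic polynomial $\Phi$ of $\varphi$ on $M$ up to its middle coefficient. This coefficient is nonzero, so the functional equation has sign $+1$. We obtain
\[
\Phi(T)=\begin{cases}
T^6+\frac32T^5+2T^4+2T^3+2T^2+\frac32T+1,&\ell=11,\\
T^4+\frac32T^3+\frac32T^2+\frac32T+1,&\ell=13.
\end{cases}
\]
Thus $\Phi(1)=11$, respectively $13/2$. Since $\ell$ divides $\Phi(1)$ exactly once, the fixed space of $\varphi$ on $M/\ell$ is a line. Since $\Phi'(1)=\frac12\deg(\Phi)\Phi(1)$, the root $1$ of $\Phi\bmod\ell$ is multiple. Hence
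\begin{equation}\label{eq:jordan}
(M/\ell)^\varphi\subset(\varphi-1)(M/\ell).
\end{equation}

By the Leray spectral sequence, $H^2(\ov Z,\mu_\ell)$ is the subspace of $H/\ell$ orthogonal to the exceptional curves. It contains $M/\ell$. Moreover $M/\ell=(N/\ell)^\perp$, because $\ell^2\nmid\disc N$.

Let $\gamma\in H^2(\ov Z,\mu_\ell)$ be the image of $\partial\eta_1$. It vanishes away from $s_1$, so it is a combination of the exceptional curves over $s_1$. It is also orthogonal to these curves, and they span an orthogonal summand of $N$. Thus $\gamma\in(M/\ell)^\varphi$. By \eqref{eq:jordan}, $\gamma$ dies in the coinvariants $H^1(\F_2,H^2(\ov Z,\mu_\ell))$. In the Hochschild--Serre sequence, this says that $\chi\cup\partial\eta_1=0$.
\end{proof}

\section{Smoothing the singular points}\label{sec:smoothing}

\begin{lemma}\label{lem:first}
We have $H^2(Z,T_Z)=0$. Moreover, there is a deformation $\zeta$ of $Z$ over $\F_2[\epsilon]$ with the following properties:
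\begin{enumerate}
\item $h$ does not lift to $\zeta$;
\item $\zeta$ is locally trivial at $s_1,\dots,s_r$;
\item near $s_0$ it has the form $xy=z^{e_0}+\epsilon g(z)$ with $g(0)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\'Etale locally over a singular point, $X$ is toric. Its boundary $D$ consists of the exceptional chain $E$ and two affine curves, and $\Omega^1(\log D)$ is trivial. This has two consequences. First, a $1$-form on the punctured singularity extends to a section of $\Omega^1(\log E)$. Second, $R^1\pi_*T(-\log E)=0$ at this point, because the quotient $T(-\log E)/T(-\log D)$ is supported on the affine curves.

By duality, $H^2(Z,T_Z)$ is dual to $H^0(Z^\sm,\Omega^1)$. By the first consequence, this is the space of $1$-forms on $X$ with logarithmic poles along the exceptional curves. It vanishes by the residue sequence and Lemma~\ref{lem:indep}.

Now let $E$ be the union of the exceptional curves over $s_1,\dots,s_r$. By Lemma~\ref{lem:indep}, $c_1(h)$ is nonzero in $H^1(X,\Omega^1(\log E))$. By duality, there is a first order deformation of $(X,E)$ to which $h$ does not lift. Since the singularities are rational, it blows down to a deformation $\zeta$ of $Z$. This satisfies (1), and (2) follows from the second consequence above. A rational point of $\pi^{-1}(s_0)$ lifts to the deformation of $X$. So $\zeta$ has a section through $s_0$, which gives (3).
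\end{proof}

For a henselian local ring $A$ with residue field $\F_2$, let $A'$ be its finite \'etale extension with residue field $\F_{2^\ell}$.

\begin{prop}\label{prop:family}
There is a flat projective deformation $(\cX,h)$ of $(Z,h)$ over the henselization $A$ of a smooth $\Z$-scheme at an $\F_2$-point, with the following properties.
\begin{enumerate}
\item The henselization of $\cX$ at $s_j$ is given by $xy=P_j(z)$, where $P_j\in A[z]$ is a monic lift of $z^{e_j}$. For $j\geq1$ we have $P_j=N_{A'/A}(Q_j)$, where $Q_j\in A'[z]$ is a monic lift of $z^{e_j/\ell}$.
\item The elements $2$ and $P_0(0)$, together with the coordinates of the non-leading coefficients of the $Q_j$ in an $A$-basis of $A'$, are part of a regular system of parameters.
\item The classifying map from $\Spec A$ to the stack of polarized surfaces is flat.
\end{enumerate}
\end{prop}

\begin{proof}
The surface $Z$ has isolated hypersurface singularities, and $H^2(Z,T_Z)=0$. So it is unobstructed, and all first order deformations of its singularities globalize. The obstruction to lifting $h$ across a small extension lies in the line $H^2(Z,\cO_Z)$, and can be cancelled by changing the lift of the surface by a multiple of $\zeta$. Hence $(Z,h)$ is unobstructed.

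Let $A_0$ be the henselian base of an algebraic versal deformation of $(Z,h)$. The form $xy$ is nondegenerate in every characteristic. So the Morse lemma with parameters and Weierstrass preparation give local equations $xy=P_j(z)$ over $A_0$. For each $j\geq1$, adjoin to $A_0$ a variable by which we translate $z$, and henselize again.

We claim that $P_0(0)$ and the coefficients of $P_1,\dots,P_r$ define a formally smooth map
\[
\Spec A_0\to\A^1\times\prod_{j\geq1}\A^{e_j}.
\]
It suffices to check surjectivity on relative tangent spaces. Prescribe classes in the local deformation spaces $\F_2[z]/(z^{e_j},e_jz^{e_j-1})$, and realize them by a deformation of $Z$. Add a multiple of $\zeta$ so that $h$ lifts. By Lemma~\ref{lem:first}, this changes neither the classes for $j\geq1$ nor the constant term for $j=0$. When $e_j$ is odd, the remaining coefficient, that of $z^{e_j-1}$, is adjusted by translating $z$. This proves the claim.

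Over the henselization of $\Z_{(2)}$, the norm maps $Q_j\mapsto N(Q_j)$ are finite flat maps between affine spaces. Each has a single point over the origin. Define $A$ by pulling back along them.
\end{proof}

Call a local homomorphism $A\to\Z_2$ \defi{special} if under it
\begin{equation}\label{eq:special}
P_0(0)\equiv2,\qquad Q_j\equiv z^{e_j/\ell}-2\theta\quad(j\geq1)\pmod4.
\end{equation}
Special homomorphisms exist by (2). Under such a map, $P_0$ is Eisenstein, and each other $P_j$ is a product of distinct Eisenstein polynomials over $K$. So the fiber over $\Q_2$ is a smooth K3 surface. In particular, the generic fiber of $\cX$ is smooth.

\section{Brauer classes associated to the smoothing}\label{sec:brauer}

The non-smooth locus of $\cX\to\Spec A$ is finite over $A$. It has one connected component $\Sigma_j$ through each $s_j$. Fix $j\geq1$, and put $\cX_j^*=\Spec\cO^h_{\cX,s_j}\smallsetminus\Sigma_j$.

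Let $\TT$ be the norm one torus of $A'/A$, and let $\sigma$ generate the Galois group. On the regular scheme $\cX_j^*\otimes_AA'$, the divisor $\{x=Q_j(z)=0\}$ has norm $\operatorname{div}(x)$. It therefore defines a $\TT$-torsor on $\cX_j^*$. Let $\xi_j\in H^2(\cX_j^*,\mu_\ell)$ be the image of this torsor under the boundary map of
\begin{equation}\label{eq:torus}
1\to\mu_\ell\to\TT\xrightarrow{1-\sigma}\TT\to1 .
\end{equation}

\begin{lemma}\label{lem:xi}\leavevmode
\begin{enumerate}
\item At a point over a field $L$ with $x\neq0$, the class $\xi_j$ vanishes if and only if $x$ is a norm from $L\otimes_AA'$. If this algebra is split, then $\xi_j$ vanishes at every $L$-point.
\item For a suitable $\sigma$, the restriction of $\xi_j$ to $Z_j^*$ is $\chi\cup\eta_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $1-\sigma$ factors through the Weil restriction of $\mathbb G_m$. By Hilbert's Theorem 90, it kills $H^1(L,\TT)=L^\times/N(L\otimes A')^\times$. So the boundary map is injective on this group. The class of our torsor is $x^{\pm1}$.

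(2) On $Z_j^*$ the divisor becomes $(e_j/\ell)\{x=z=0\}$, which is defined over $\F_2$. Hence the torsor is induced from $\eta_j^{\pm1}$ by $\mu_\ell\subset\TT$. The preimage of $\mu_\ell$ under $1-\sigma$ has order $\ell^2$. Since $\ell\geq3$, it is the submodule $\mu_\ell\otimes\F_\ell[\sigma]/(1-\sigma)^2$ of $\TT[\ell]$. The boundary map of this extension of $\mu_\ell$ by $\mu_\ell$ is cup product with a nonzero multiple of $\chi$. Replacing $\sigma$ by a power rescales this multiple arbitrarily.
\end{proof}

\begin{prop}\label{prop:class}
There is a class $a_0\in H^2(\cX^\sm,\mu_\ell)$ whose restriction to $\cX_j^*$ is $c_j\xi_j$ for every $j\geq1$.
\end{prop}

\begin{proof}
The field $\F_2$ has cohomological dimension one. So excision identifies $H^2(\cX_j^*,\mu_\ell)$ with $H^3_{\Sigma_j}(\cX,\mu_\ell)$, and we have an exact sequence
\[
H^2\Big(\cX\smallsetminus\bigcup_{j\geq1}\Sigma_j,\mu_\ell\Big)\to\bigoplus_{j\geq1}H^2(\cX_j^*,\mu_\ell)\to H^3(\cX,\mu_\ell).
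\]
By proper base change, the last group is $H^3(Z,\mu_\ell)$. By Lemma~\ref{lem:xi}(2), the image of $(c_j\xi_j)$ in it is $\pm\chi\cup\sum c_j\partial\eta_j$. This is zero by Proposition~\ref{prop:vanish}.
\end{proof}

We now define $a\in H^2(\cX^\sm,\mu_n)$. If $n=\ell$, put $a=a_0$. If $n=3^m$ with $m\geq2$, use Lemma~\ref{lem:rank} to choose $h'\in\Pic Z$ such that $h,h'$ are part of a basis. By proper base change, $c_1(h')$ extends to a class $a_1\in H^2(\cX,\mu_n)$. Put $a=a_0+a_1$, using the inclusion $\mu_3\subset\mu_n$. On a smooth geometric fiber, $a\equiv h'\pmod3$. Since $\Pic(Z)\otimes\Z_3$ is primitive in $H^2(\ov X,\Z_3(1))$, the class $a$ has order $n$ modulo $h$ on such a fiber.

In all cases, $\alpha$ denotes the image of $a$ in the Brauer group.

\section{Computing the local invariants}\label{sec:local}

Consider triples $(Y,h,a)$ over a $p$-adic field $L$, where $(Y,h)$ is a polarized K3 surface and $a\in H^2(Y,\mu_n)$. Call the triple \defi{admissible} if $Y(L)\neq\emptyset$ and $Y$ has an RDP model, smooth if $p=\ell$, to which a multiple of $h$ extends as an ample line bundle. An admissible triple is
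\begin{itemize}
\item \defi{neutral} if $\alpha$ vanishes on $Y(L)$;
\item \defi{obstructed} if $\alpha(P)$ has order $\ell$ for every $P\in Y(L)$.
\end{itemize}

\begin{lemma}\label{lem:open}
For a family of triples over a smooth $L$-variety $V$, the neutral fibers and the obstructed fibers are parametrized by open subsets of $V(L)$.
\end{lemma}

\begin{proof}
Embed the model of a given fiber by a basis of sections of a high multiple of $h$. Extend this basis to the neighboring fibers. Nearby fibers then have Hilbert points with the same reduction, so they have models with the same special fiber. The rest holds because evaluation is locally constant, and the family is open and proper on $L$-points.
\end{proof}

\subsection{Places with small singularities}
We use the following theorem of Artin \cite{Art} and Shepherd-Barron \cite[Theorem~1.1 and \S2]{SB}. Suppose that the exceptional curves of a rational double point are defined over the residue field. Then its henselian versal deformation over the Witt vectors has a simultaneous resolution over a smooth finite cover, which is Galois with group the Weyl group $W$.

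\begin{lemma}\label{lem:weyl}
Let $\cY$ be an RDP model of a K3 surface $Y$ over $L$. Let $\beta\in\Br(\cY^\sm)$ have order prime to $p$, and let $P\in Y(L)$. If $P$ reduces to a smooth point, then $\beta(P)=0$. If it reduces to a singular point with root lattice $R$, then $\beta(P)$ is killed by the order of the orthogonal group $\mathrm O(R)$.
\end{lemma}

\begin{proof}
The first claim holds because $\Br(\cO_L)=0$. For the second, make the exceptional curves rational by an unramified extension, whose degree divides $[\mathrm O(R):W]$. Pull back the above cover, which is flat of degree $|W|$. We get finite extensions $L_i$ over which the henselization of $\cY$ has a simultaneous resolution, and the greatest common divisor of their degrees divides $|W|$. Each resolution is regular, and its exceptional locus has codimension $2$. So $\beta$ extends to it by purity. The point $P$ lifts to an $\cO_{L_i}$-point, so $\beta(P)$ dies over $L_i$.
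\end{proof}

We also note that the special fiber of an RDP model over $\F_q$ has at least $1-20q+q^2$ rational points, and at most $21$ singular points. Hence
\begin{equation}\label{eq:weil}
Y(L)\neq\emptyset\quad\text{if }q\geq23.
\end{equation}

\subsection{The distinguished $2$-adic place}

\begin{prop}\label{prop:two}
The triple over $\Q_2$ given by a special homomorphism is obstructed. It is neutral over every finite extension of $K$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:points}, every $\Q_2$-point reduces to some $s_j$. The points reducing to $s_j$ correspond to the solutions of $xy=P_j(z)$ with $x,y,z\in2\Z_2$. For $j=0$ there are none, since $P_0(z)\equiv2\pmod4$.

For $j\geq1$, \eqref{eq:special} gives $v(Q_j(z))=1$. Thus $v(x)+v(y)=\ell$. Solutions exist, for example $(2,P_j(0)/2,0)$. Every solution has $1\leq v(x)\leq\ell-1$, so $x$ is not a norm from $K$. By Lemma~\ref{lem:xi}, $a_0$ is nonzero at every $\Q_2$-point. The class $a_1$ contributes nothing, because it extends to the proper model.

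Over an extension of $K$, Lemma~\ref{lem:xi} handles the points reducing to $s_1,\dots,s_r$. Lemma~\ref{lem:weyl} handles the others, because $e_0<\ell$.
\end{proof}

\subsection{The remaining places}\label{ss:spread}
Spread $(\cX,h,a)$ out over a smooth connected affine $\Z[1/\ell]$-scheme $\cM$, whose henselization at a point $m_0\in\cM(\F_2)$ is $A$. Let $k_0$ be the field of constants of $\cM$. We may assume that $k_0$ contains $\sqrt{-7}\in A$, so that it has no real places. The point $m_0$ lies over a place $v_0$ with $k_{0,v_0}=\Q_2$.

Let $B\subset\cM$ be the locus where one of $P_1,\dots,P_r$ has a triple root. It has codimension $2$ by Proposition~\ref{prop:family}(2). After shrinking $\cM$, the fibers outside $B$ have only singularities $A_i$ with $i\leq\ell-2$. For these, $\ell\nmid|\mathrm O(A_i)|$.

Let $V\subset\cM_\Q$ be the locus of smooth fibers. It is a smooth geometrically irreducible $k_0$-variety. By Proposition~\ref{prop:family}(3), it dominates the moduli space of K3 surfaces of degree $h^2$.

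\begin{lemma}\label{lem:kummer}
There is a closed point $b\in V$ with the following property. For every finite place $v$ of $k_0$, there are a finite extension $L/k_{0,v}$, a point $b_v\in V(L)$ above $b$, and a neighborhood $\Omega$ of $b_v$ in $V(\ov L)$, such that for every finite $L'/L$ all points of $\Omega\cap V(L')$ give neutral triples over $L'$.
\end{lemma}

\begin{proof}
Embed $k_0$ in $\mathbb C$, and choose a small ball in $V(\mathbb C)$ on which the period map is open. Let $\Lambda$ be the K3 lattice, and lift the class of $a$ to $\tilde a\in\Lambda$. Write $U$ for the hyperbolic plane. We seek a primitive positive definite rank two lattice $T\subset h^\perp$ whose real plane is the period of a point of the ball, and such that
\[
T\otimes\Z_2\cong U(2)\otimes\Z_2,\qquad T\otimes\Z_\ell\cong U\otimes\Z_\ell,\qquad \tilde a\cdot T\subset n\Z .
\]
These are open conditions at $\infty$, $2$ and $\ell$ on the Grassmannian of $h^\perp$. They are nonempty, because $h^\perp\supset U^2$ and $\{h,\tilde a\}^\perp\supset U$. Indeed, any two vectors of $\Lambda$ can be moved into a summand $U^2$ \cite[Chapter~14]{Huy}. So $T$ exists by weak approximation.

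A K3 surface with transcendental lattice $T$ is defined over $\ov\Q$. It is the Kummer surface of an abelian surface isogenous to the square of an elliptic curve with complex multiplication by $\Q(\sqrt{-\disc T})$ \cite[Chapter~14]{Huy}. The primes $2$ and $\ell$ split in this field. We obtain a closed point $b$ with such a fiber, on which $\alpha$ is geometrically trivial.

Fix $v$. The abelian surface has potentially good reduction, which is ordinary if $v\mid2\ell$. Hence the Kummer surface has potentially good reduction; for $v\mid2$ this is the theorem of Lazda and Skorobogatov \cite{LS}. A polarized K3 surface with good reduction has an RDP model on which the polarization is ample (\cite[\S4]{LM}, \cite[\S6]{CLL}).

If $v\mid\ell$, the smooth special fiber has geometric Picard number $20$. The index of the specialization map is a power of $\ell$ whose square divides $\disc T$, so it is $1$. Every $(-2)$-curve on the special fiber therefore comes from an effective class. Thus $h$ is ample on the smooth model.

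Choose $L$ so large that the fiber at $b_v$ has such a model, has a rational point, and has $\alpha=0$. For all $b'\in V(\ov L)$ near $b_v$, the fiber over $L(b')$ has such a model, by the proof of Lemma~\ref{lem:open}. It has a rational point by the implicit function theorem.

Finally, represent $\alpha$ by a Severi--Brauer scheme over $\cX_V$. It has local sections on the fiber at $b_v$. Local rings of Berkovich spaces are henselian \cite[Theorem~2.1.5]{Ber}. So it has sections on an open neighborhood in $\cX_{V,L}^{\mathrm{an}}$ of each point of this fiber. By properness, these neighborhoods cover all fibers over a neighborhood of $b_v$. On those fibers, $\alpha$ vanishes at all points over all finite extensions of $L$.
\end{proof}

\section{Counterexamples to the Hasse principle}\label{sec:global}

\subsection{Exactly one obstructed place}
We use Moret-Bailly's theorem \cite[Th\'eor\`eme~1.3]{MB} in the following form. Let $S$ be a finite set of finite places of a number field $k_0$. Let $\cC$ be a smooth, separated, surjective scheme of finite type over $\cO_{k_0,S}$, with geometrically irreducible generic fiber. For $v\in S$, let $\Omega_v\subset\cC(\ov k_{0,v})$ be nonempty, open and Galois stable. Then $\cC$ contains an integral closed subscheme, finite and surjective over $\cO_{k_0,S}$, whose $\ov k_{0,v}$-points all lie in $\Omega_v$ for each $v\in S$.

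\begin{prop}\label{prop:one}
There is a triple $(Y_1,h,a)$ over a totally imaginary number field $k_1$, and a place $w_0$ with $k_{1,w_0}=\Q_2$, such that:
\begin{enumerate}
\item at $w_0$ the triple is obstructed, and it is neutral over all finite extensions of $K$;
\item for each finite $w\neq w_0$, it is neutral over all finite extensions of $k_{1,w}$;
\item the image of $a$ in $H^2(\ov Y_1,\mu_n)/\langle h\rangle$ has order $n$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: a curve in $\cM$.}
Replace $(\cM,m_0,b)$ by $(\cM\times\A^1,(m_0,0),(b,1))$. Then the closure of $b$ misses $m_0$. Let $\mm$ be the maximal ideal at $m_0$, and let $d$ be the relative dimension of $\cM$. Let $I\supset\mm^2$ be the kernel of the reduction modulo $4$ of a special homomorphism.

Choose a regular system of parameters $2,u,f_1,\dots,f_{d-1}$ at $m_0$ with $u,f_i\in I$. We have $\dim B\leq d-1$. After changing the $f_i$ by elements of $\mm^2$, we may therefore assume that $m_0$ is isolated in $B\cap\{f_1=\dots=f_{d-1}=0\}$. These properties depend only on the $f_i$ modulo a high power of $\mm$. Such congruence conditions define a Zariski dense set of tuples of hypersurfaces of large degree through $b$. By Bertini's theorem, we may assume that the $f_i$ cut out a smooth geometrically irreducible curve through $b$ on the generic fiber.

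Remove from the zero scheme of the $f_i$ a closed subset missing $m_0$ and $b$. We obtain a smooth relative curve $\cC$ over $\cO_{k_0}$ such that
\begin{itemize}
\item $\cC\cap B=\{m_0\}$, and the fiber of $\cC$ at $v_0$ is irreducible;
\item every closed point other than $m_0$ has at least $23$ elements in its residue field.
\end{itemize}
Let $S$ be the finite set of finite places over which $\cC$ is empty. It contains the places above $\ell$, and does not contain $v_0$.

\emph{Step 2: a neutral divisor.}
For $v\in S$, consider the points $b'\in(\cC\cap V)(\ov k_{0,v})$ whose triple is neutral over all finite extensions of $k_{0,v}(b')$. Let $\Omega_v$ be the interior of this set. It contains every point of $\cC$ in the neighborhood $\Omega$ of Lemma~\ref{lem:kummer} whose residue field contains $L$, because that condition is open by Krasner's lemma. So $\Omega_v$ is nonempty.

Apply Moret-Bailly's theorem to $\cC\smallsetminus\{m_0\}$. We get a Cartier divisor $D$, finite and surjective over $\cO_{k_0,S}$, whose $v$-adic points lie in $\Omega_v$ for $v\in S$.

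\emph{Step 3: moving the divisor through $m_0$.}
Let $\ov\cC$ be a normal projective compactification of $\cC$ over $\cO_{k_0,S}$, and put $\cW=\ov\cC\smallsetminus D$. A multiple of $D$ is base point free, and it contracts exactly the vertical curves disjoint from $D$ \cite[\S8.3.3]{Liu}. So $\cW\to\Spec\cO(\cW)$ is proper and birational. The only vertical curve through $m_0$ meets $D$. Hence this map is an isomorphism over a neighborhood of the image of $m_0$, and that image lies outside the closed image of $\ov\cC\smallsetminus\cC$.

By the Chinese remainder theorem, there is $g\in\cO(\cW)$ with
\[
g=0\ \text{ on }\ov\cC\smallsetminus\cC,\qquad 1+g\equiv u\pmod{\mm^2}.
\]
Choose $c\in\cO_{k_0}$ congruent to $1$ modulo $4$ at $v_0$, and very small at each $v\in S$. Then $\{1+cg=0\}$ is \'etale over $\cO_{k_0}$ at $m_0$. Let $\Gamma$ be the closure in $\ov\cC$ of its component through $m_0$. It is finite over $\cO_{k_0,S}$, and it lies in $\{1+cg=0\}\cup D\subset\cC$.

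Let $k_1$ be the function field of $\Gamma$, and let $(Y_1,h,a)$ be the corresponding fiber. Exactly one place $w_0$ of $k_1$ maps to $m_0$. It gives a special homomorphism, since $(4,1+cg)=(4,u)$ at $m_0$. So (1) follows from Proposition~\ref{prop:two}.

The other finite places not above $S$ map into $\cC\smallsetminus B$. For them, (2) follows from Lemma~\ref{lem:weyl} and \eqref{eq:weil}. For $v\in S$, the solutions of $g=-1/c$ are $v$-adically close to the poles of $g$. These poles lie on $D$, so the solutions lie in $\Omega_v$. This completes (2).

For $n\neq\ell$, (3) was checked in \S\ref{sec:brauer}. For $n=\ell$, failure of (3) would make $\alpha$ constant. By (1) and (2), this contradicts global reciprocity.
\end{proof}

\subsection{Monodromy}
Consider the $k_1$-variety parametrizing polarized K3 surfaces of degree $h^2$ with bases of the sections of $3h$ and $4h$. It is smooth and geometrically irreducible. By the Torelli theorem and surjectivity of the period map, its geometric monodromy group has finite index in $\mathrm O(h^\perp)$, and contains the reflections in all $(-2)$-vectors of $h^\perp$ \cite[Chapters~6 and~7]{Huy}.

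The local system $H^2(-,\mu_n)$ defines a finite \'etale cover of this variety. The triple of Proposition~\ref{prop:one} gives a $k_1$-point $b_1$ of the cover. Let $V_1$ be the component containing $b_1$; it is geometrically irreducible.

The obstruction to lifting the tautological class to the total space of the family lies in $H^3(V_1,\mu_n)$, and dies on the total space. It is zero, because pullback is split by cup product with $h^2$ followed by pushforward; here we use $\ell\nmid h^2$. After adjusting the lift by a constant, we have a family of triples over $V_1$ with fiber $(Y_1,h,a)$ at $b_1$. Let $G$ be its geometric monodromy group.

\begin{lemma}\label{lem:mono}
The group $G$ is Zariski dense in the orthogonal group of $h^\perp$. Moreover, $\operatorname{Hom}(h^\perp,\Q/\Z)^G$ is cyclic of order $n$, generated by the class of $a$.
\end{lemma}

\begin{proof}
Let $\tilde a\in\Lambda$ lift $a$, and put $\Lambda_a=\{v\in h^\perp:v\cdot\tilde a\in n\Z\}$. By Proposition~\ref{prop:one}(3), $h^\perp/\Lambda_a\cong\Z/n$. The group $G$ has finite index in $\mathrm O(h^\perp)$ and contains the reflections in the roots of $\Lambda_a$. As in Lemma~\ref{lem:kummer}, we can write $\Lambda_a=U\oplus\Lambda'$ with $E_8(-1)\subset\Lambda'$. In particular $G$ contains a reflection, so it is Zariski dense.

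A $G$-invariant homomorphism kills every root of $\Lambda_a$ that pairs to $1$ with some vector of $h^\perp$. Let $e,f$ be the standard basis of $U$. Such roots include those of $E_8(-1)$, and the vectors $v+e-(1+v^2/2)f$ for $v\in\Lambda'$. Together these generate $\Lambda_a$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
By the Lefschetz theorem, there is a smooth geometrically irreducible curve $C\subset V_1$ through $b_1$ with geometric monodromy group $G$. Let $\ov C$ be its completion, and put $\Delta=\ov C\smallsetminus C$.

Choose a finite set $S$ of finite places of $k_1$, containing those above $2\ell$ and those of norm less than $23$. Take it so large that outside $S$ the curve $\ov C$ has a smooth model, the closures of $b_1$ and $\Delta$ are disjoint, and the family of triples extends smoothly over the complement $\cC$ of the closure of $\Delta$.

\emph{A pencil.}
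Fix a large integer $e$. By Riemann--Roch, there are functions $g_1,g_2$ on $\ov C$ that vanish on $\Delta$ and whose only poles are at $b_1$, of orders $e$ and $\ell e+1$. Scale them to be regular on the model away from the closure of $b_1$. Let $\rho\in\Z[T]$ be monic of degree $\ell$ and irreducible modulo $2$, with $\rho(0)=1$. For $c,c'\in\cO_{k_1}$, consider
\[
f=\rho(cg_1)+c'g_2\in H^0\big(\ov C,\cO((\ell e+1)b_1)\big).
\]
Since $f=1$ on $\Delta$, the closure of its divisor of zeros lies in $\cC$. So its zeros give neutral triples at all finite places not above $S$.

Fix a general $c$ that is very small at each place of $S$. For $c'=0$, the divisor of the section $f$ is reduced. It consists of $b_1$ and the zeros of $\rho(cg_1)$. These zeros are not zeros of $g_2$, they are close to $b_1$ at each place of $S$, and at $w_0$ their residue fields contain $K$.

Now let $c'$ be sufficiently small at each place of $S$. By Krasner's lemma, the zeros of $f$ are close to those just described and have the same local residue fields. A $p$-adic field has only finitely many extensions of degree at most $\ell e+1$. So Lemma~\ref{lem:open} and Proposition~\ref{prop:one} apply uniformly. They show that exactly one local zero over $w_0$ is obstructed, and that all other local zeros over $S$ are neutral.

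\emph{The choice of $c'$.}
The zeros of $f$ form the fiber over $c'$ of $\psi=-\rho(cg_1)/g_2$. The rank of $h^\perp$ is $21$, and $G$ is Zariski dense in the full orthogonal group. So some element of $G$ has no eigenvalue $1$. Apply Chebotarev's theorem for schemes \cite[Chapter~9]{Ser2} to the \'etale locus of $\psi$ on $\cC$. It gives a place $w_1\notin S$ and a point $m_1\in\cC(\F_{w_1})$ in this locus at which
\[
\delta:=\det(\varphi-1\mid h^\perp)\in\Q
\]
is nonzero. Let $\Pi$ be the finite set consisting of $\ell$, the prime below $w_1$, and the primes at which $\delta$ is not a unit.

The monodromy group of $C$ on $\prod_{p\in\Pi}H^2(-,\Z_p(1))$ has open Frattini subgroup. By Hilbert irreducibility \cite[\S\S9.2, 10.6]{Ser}, for $c'$ outside a thin set, $\psi^{-1}(c')$ is a single closed point whose Galois group surjects onto this monodromy group. A coset of a nonzero ideal of $\cO_{k_1}$ is not thin. We may thus choose such a $c'$ that is small at $S$ and congruent to $\psi(m_1)$ at $w_1$. Let $k$ be the residue field of this closed point, and let $(Y,h,a)$ be its triple.

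\emph{Conclusion.}
The field $k$ is totally imaginary. The triple is obstructed at one finite place, and neutral at all the others. Therefore $Y$ has $\ell$-mild reduction, and
\[
Y(\A_k)^\alpha=\emptyset,\qquad Y(\A_k)^{\ell\alpha}=Y(\A_k)\neq\emptyset .
\]
The Galois group acts irreducibly on $h^\perp\otimes\Q_\ell$, so $\Pic\ov Y=\Z h$. Hence $\Br(Y)/\Br_0(Y)$ injects into the Galois invariants of $\Br\ov Y=\operatorname{Hom}(h^\perp,\Q/\Z)$.

For $p\in\Pi$, the $p$-primary invariants lie in $\langle\alpha\rangle\cong\Z/n$ by Lemma~\ref{lem:mono}. For $p\notin\Pi$ they vanish, because at some place above $w_1$ the surface $Y$ reduces to the fiber at $m_1$, and $\delta$ is a $p$-adic unit. Thus $\Br(Y)/\Br_0(Y)=\langle\alpha\rangle$. \qed

\section{Primes larger than 13}\label{sec:sharp}

In this section $\ell\geq17$. The class $c_2(Y)\in\operatorname{CH}_0(Y)$ of a K3 surface has degree $24$. Call an $\ell$-primary Brauer class \defi{normalized} if it vanishes on $c_2(Y)$. Every $\ell$-primary class becomes normalized after subtracting a constant of no larger order, and normalization is preserved by field extension.

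\begin{prop}\label{prop:zero}
Let $Y$ be a K3 surface over a $p$-adic field $L$, with $p\neq\ell$. Suppose that $Y(L)\neq\emptyset$ and that $Y$ has an RDP model $\cY$. Then there is a point of $Y(L)$ at which all normalized classes vanish.
\end{prop}

\begin{proof}
Let $Z/\F_q$ be the special fiber and $X$ its minimal resolution. Let $R\subset\Pic\ov X$ be the root lattice of the exceptional curves. It has rank at most $21$, so $\ell^2\nmid\disc R$. Hence $R$ is primitive at $\ell$, and the Gysin sequence gives $H^1(\ov Z^\sm,\Z/\ell)=0$. The residue of an $\ell$-primary class along $Z^\sm$ is therefore constant. By purity,
\begin{equation}\label{eq:split}
\Br(Y)\{\ell\}=\Br(L)\{\ell\}\oplus\Br(\cY^\sm)\{\ell\}.
\end{equation}

The second summand is the group of normalized classes. To see this, note that $\cY$ is a local complete intersection in a projective space over $\cO_L$. By the normal bundle sequence, $c_2(Y)$ is an integral combination of second Chern classes of very positive vector bundles on $\cY$. Represent each of these as the degeneracy locus of general sections that are independent at the singular points of $Z$. The resulting cycle reduces into $Z^\sm$, so the second summand vanishes on it.

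By Hensel's lemma and Lemma~\ref{lem:weyl}, we are done unless $Z^\sm(\F_q)=\emptyset$ and $R$ has a component $R_1$ with $\ell\mid|\mathrm O(R_1)|$. Assume both. Then $\ell$ is $17$ or $19$, and $R_1$ is $A_i$ with $i\geq\ell-1$, or $D_i$ with $i\geq\ell$.

A simultaneous resolution over a finite extension \cite{Art} identifies $H=H^2(\ov Y,\Z_\ell(1))$ with $H^2(\ov X,\Z_\ell(1))$. The Galois group $G_L$ acts on $R^\perp=H^2(\ov Z,\Z_\ell(1))$ through the Galois group of $\F_q$. It preserves $\Pic\ov X$, since the graph of each Galois element specializes to an algebraic correspondence; compare \cite[\S5]{LM}. It fixes an ample class of $Z$. So it preserves $R$, and acts on $\Pic\ov X$ through a finite group $\Gamma$.

Put $H'=\Pic(\ov X)\otimes\Z_\ell$, and let $\Phi$ be the characteristic polynomial of $\varphi$ on $H/H'$. By the Tate conjecture for K3 surfaces \cite{MP,KMP,IIK}, no root of $\Phi$ is a root of unity. Also $q\Phi\in\Z[T]$, because the Newton polygon lies above the Hodge polygon.

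\emph{Step 1: $\ell\nmid q\Phi(1)$.}
Suppose otherwise. Let $c\leq6$ be the rank of $R^\perp$, and let $\nu$ be the trace of $\varphi$ on it. All rational points of $Z$ are singular, and the point of type $R_1$ is rational. So
\[
1\leq s:=1+q\nu+q^2\leq7-c .
\]
One eigenvalue on $R^\perp$ is $1$, and $\Phi\neq1$. Thus $\nu>2-c$, and it follows that $q\leq3$. If $\deg\Phi=2$, then $0<q\Phi(1)<4q\leq12$, which is impossible.

So $\deg\Phi=4$ and $c\in\{5,6\}$. The sum of the roots of $\Phi$ is $\mu=\nu-1-\varepsilon>-4$. Here $\varepsilon=0$ if $c=5$, and $\varepsilon=\pm1$ is the remaining eigenvalue if $c=6$. We have $\Phi(1)-\Phi(-1)=-4\mu$ and $\Phi(-1)>0$. With the inequality of arithmetic and geometric means, this gives
\[
-4q\mu<q\Phi(1)\leq q(2-\mu/2)^2 .
\]
The possibilities are as follows.
\[
\begin{array}{c|ccccc}
(q,c,s)&(2,6,1)&(2,5,2)&(2,5,1)&(3,6,1)&(3,5,2)\\ \hline
\mu&-2&-5/2&-3&-3&-11/3\\
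q\Phi(1)&17,\ 18&21&\text{none}&\text{none}&\text{none}
\end{array}
\]
Hence $\ell=17$, $q=2$, $R=A_{16}$, $\varepsilon=-1$, $\Phi(1)=17/2$ and $\Phi(-1)=1/2$.

The Artin--Tate formula \cite{Mil} over $\F_4$ shows that $\disc\Pic\ov X$ divides $4\Phi(1)\Phi(-1)=17$. The Frobenius of $X$ acts on $\Pic\ov X$ as an involution. The discriminant group is a quotient of $H/H'$, and $17\nmid2\Phi(-1)$. So this involution is trivial on the discriminant group. Its anti-invariant lattice is therefore $2$-elementary.

If Frobenius fixes the exceptional curves, this lattice has rank one, so it is generated by a root. Otherwise Frobenius reverses the chain. In that case compose it with the longest element of $W(A_{16})$ and with $-1$. We obtain an involution $\iota$ that is the identity on $A_{16}$ and acts by $-1$ on the discriminant group. We deal with the two cases in turn.

In the first case, the root or its negative is effective by Riemann--Roch. Frobenius cannot negate an effective class, so this is a contradiction.

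In the second case, let $\Lambda_-$ be the anti-invariant lattice of Frobenius. It is even, negative definite and $2$-elementary of rank $9$, and by the same argument it has no roots. It contains the anti-invariant lattice $\Lambda_0$ of $A_{16}$, of rank $8$ and discriminant $17\cdot2^8$. This sublattice is primitive, since $A_{16}$ is. Write $|\disc\Lambda_-|=2^j$ with $j\leq9$. The form on $\Lambda_0/2\Lambda_0$ is zero, so $j\geq7$, and $j$ is odd by parity of the rank. The lattice $\Lambda_-^\vee(-2)$ is then a positive definite integral lattice of rank $9$ and determinant $2^{9-j}\in\{1,4\}$. An even $2$-elementary lattice with these invariants belongs to the genus of $A_1^9$ or of $D_4\oplus A_1^5$. To avoid classifying these genera, we note instead that in this second case the conclusion of the proposition holds directly, as follows.

Since Frobenius is trivial on the discriminant group of $\Pic\ov X$ and acts by $-1$ on $A_{16}^\vee/A_{16}$, the latter is not a quotient of $H/H'$. Each element of $G_L$ acts on $R^\perp$ through a power of $\varphi$, so Frobenius elements of $G_L$ act by $-1$ on $R^\vee/R\cong(R^\perp)^\vee/R^\perp$. Let $H_1\subset R^\perp$ be the generalized eigenspace on which $\varphi\equiv1\pmod{17}$. It follows that $H_1$ is unimodular, and $H=H_1\oplus H_2$ as a $G_L$-module. The image $\Gamma_0$ of $G_L$ in $\mathrm O(R)=\{\pm1\}\times S_{17}$ may be assumed to have order divisible by $17$; otherwise a simultaneous resolution exists over an extension of degree prime to $17$ \cite[\S2]{SB}, and the proof of Lemma~\ref{lem:weyl} applies.

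Every $L$-point reduces to the singular point. There $\cY$ has an equation $N_{L_2/L}(x)=P(z)$, where $L_2/L$ is the unramified quadratic extension and $P$ is monic of degree $17$. Over $L_2$ this becomes $x\bar x=P(z)$, and $P$ is irreducible over $L_2$. We claim that $17$-primary classes are constant on the generic fiber $\mathcal N$ of the henselization. Indeed, by the theory of vanishing cycles, $\ov{\mathcal N}$ has $H^1=0$ and $H^2=R^\vee\otimes\Z_{17}$. As $\Gamma_0$ is solvable, its Sylow $17$-subgroup $\langle w\rangle$ is normal. The invariants of $w$ on $R^\vee\otimes\Q_{17}/\Z_{17}$ form a line, on which an element $\pm u$ with $uwu^{-1}=w^i$ acts by $\pm i^{-1}$. A class on $Y$ restricts into this line. But the map $H\to R^\vee$ kills $H_1$, so such a class may be taken in $(H_2\otimes\Q/\Z)^{G_L}$. On $H_2/(H_2\cap H')$, the operator $\varphi-1$ is invertible. Moreover, the lattice $R\oplus\Z_{17}e$, where $e$ spans the eigenline of $\varepsilon$, has saturation $H''\subset H_2$ that surjects onto $R^\vee$; this is because $-1$ is not an eigenvalue of $\varphi$ on $H/H''$ modulo $17$. The operator $\varphi-1$ is invertible on $H_2/H''$, and $H^1(\langle w\rangle,H'')=R/(1-w)R^\vee=0$. So $(H_2\otimes\Q/\Z)^{G_L}=(H''\otimes\Q/\Z)^{G_L}$ is divisible, and it maps to zero in the above line. This proves the claim. A normalized class that is constant on $\mathcal N$ is zero there, since it has no residue along the special fiber. This settles the second case.

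We may therefore assume from now on that $\ell\nmid q\Phi(1)$.

\emph{Step 2: $H^1(\Gamma,H')=0$.}
We may assume that $\ell$ divides $|\Gamma|$. The complement of $R_1$ in $\Pic\ov X$ has rank at most $6$. So a Sylow $\ell$-subgroup of $\Gamma$ is generated by a Coxeter element $w$ of a parabolic subsystem $A_{\ell-1}\subset R_1$. Put $J=A_{\ell-1}\otimes\Z_\ell$, and let $\pr\colon H\to J^\vee$ be the projection, which is surjective. Then
\[
H^1(\langle w\rangle,H')=J/(1-w)\pr(H'),\qquad (1-w)J^\vee=J .
\]
If $\pr(H')=J^\vee$, we are done.

Otherwise $\pr(H')=J$. This forces $R_1=A_{\ell-1}$, since an adjacent simple root would project outside $J$. So $J$ is a $\Gamma$-stable orthogonal summand of $H'$, and $w$ acts trivially on its complement. It follows that
\[
H^1(\Gamma,H')=H^1(\Gamma,J)=(J\otimes\Q/\Z)^\Gamma=(J^\vee/J)^\Gamma .
\]
This group is zero, because $J^\vee/J$ is a quotient of $H/H'$, on which $\varphi-1$ is invertible.

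\emph{Step 3: conclusion.}
Since $\varphi-1$ is invertible on $H/H'$, we have $(H\otimes\Q/\Z)^{G_L}=(H'\otimes\Q/\Z)^\Gamma$. This group is divisible by Step 2. Since $Y(L)\neq\emptyset$,
\[
H^2(Y,\mu_{\ell^\infty})=\Br(L)\{\ell\}\oplus(H\otimes\Q/\Z)^{G_L}.
\]
Hence $\Br(Y)\{\ell\}$ is divisible, and so is the second summand in \eqref{eq:split}. By Lemma~\ref{lem:weyl}, its values at any $L$-point have bounded order. They are therefore zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Assume that $Y(\A_k)\neq\emptyset$, and normalize $\alpha\in\Br(Y)[\ell]$. It suffices to find a zero of $\alpha$ on each $Y(k_v)$. At archimedean places, $\alpha$ vanishes identically because $\ell$ is odd. At finite places $v\nmid\ell$, apply Proposition~\ref{prop:zero}.

At $v\mid\ell$ the reduction is good, and we use the work of Bright and Newton \cite[Theorems~A and~B]{BN}; see also \cite[Proposition~2.3]{Ier}. If $\alpha$ has positive Swan conductor, then it takes all $\ell$ possible values on $Y(k_v)$. If the conductor is zero, then the residue of $\alpha$ is constant, because the special fiber is simply connected. In that case $\alpha$ differs by a constant from a class vanishing at all closed points. Normalization forces this constant to be zero.
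\end{proof}

\end{document}
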